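\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{assumption}{Assumption}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\newcommand{\one}{\mathbf 1}
\allowdisplaybreaks

\title{\bf Sharp Bounds on Omitted Variable Bias\\ in Difference-in-Differences Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang, Sant'Anna, Chernozhukov and Cinelli (2026) factor the bias of a difference-in-differences estimand into alignment, trend, selection and scale components, and bound it by capping each unknown factor. We determine exactly which values of these factors are compatible with the observed distribution. This gives the sharp identified set for the average treatment effect on the treated, for every value of the caps and with no added assumption. The sharp bound minimizes an explicit loss, and we characterize the confounders that attain it. We give a necessary and sufficient condition for the original bound to be sharp. It holds for small robustness values, but it fails for the extreme robustness value whenever the relevant tail of the outcome is unbounded. The smaller of the original bound and the sharp bound that restricts selection alone is within a factor $(7+3\sqrt3)/11$ of the sharp bound, and this constant is optimal. Finally, we provide confidence limits that remain valid when the additional nuisance functions are misspecified.
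\end{abstract}

\section{Introduction}

A difference-in-differences (DiD) estimate is only as credible as the parallel trends assumption behind it. Wang, Sant'Anna, Chernozhukov and Cinelli (2026), hereafter WSCC, trace failures of this assumption to an omitted variable $U$. Their main theorem states that the average treatment effect on the treated (ATT), $\theta$, and the DiD estimand that omits $U$, $\theta_s$, satisfy
\begin{equation}\label{eq:wscc}
\theta-\theta_s=-\rho_0\,C_{0\Delta Y}\,C_{0D}\,S_0 .
\end{equation}
The scale $S_0$ is identified. The other factors measure how well $U$ predicts untreated trends ($C_{0\Delta Y}$), how much it moves the odds of treatment ($C_{0D}$), and how the two effects are aligned ($\rho_0$). An analyst caps each factor and multiplies the caps. We call the result the \emph{product bound}.

The product bound is valid, but it treats the three factors as if they could be chosen freely. They cannot. Odds are nonnegative, and a regression on $U$ must be a conditional expectation of an outcome whose distribution we observe. The reported interval may therefore contain effects that no confounder can generate. Which combinations of the factors are possible? What is the shortest valid interval?

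We answer both questions in full. Theorem~\ref{thm:main} gives the exact range of $(\rho_0,C_{0\Delta Y},C_{0D})$ and the resulting identified set for the ATT. It allows arbitrary covariates and continuous, discrete or unbounded outcomes. Theorem~\ref{thm:lf} describes the least favorable confounder. When both the trend and the selection restriction matter, it is essentially unique: it pools low trends and reveals high ones.

Next, we compare the sharp bound with simpler ones. Corollary~\ref{cor:cs} says exactly when the product bound is sharp, and shows that it becomes loose by an unbounded factor as selection grows. Theorem~\ref{thm:const} gives the exact worst-case gain from imposing the two restrictions jointly. Finally, we develop inference for the sharp bounds and determine when the robustness values of WSCC can be improved.

\paragraph{Related literature.}
The decomposition (\ref{eq:wscc}) builds on Chernozhukov, Cinelli, Newey, Sharma and Syrgkanis (2022), whose framework Bach et al.\ (2025) apply to DiD. Chernozhukov et al.\ prove sharpness in a partially linear model with homoskedastic Gaussian residuals. They observe that sharpness can fail, for instance with bounded outcomes, and leave a broader characterization open. We give that characterization for the ATT.

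The closest sharp results restrict selection alone. Zhang and Zhao (2022) bound a second moment of the propensity score ratio, obtain optimal weights that are truncated linear functions of the outcome, and note that the variance-based bound of Huang and Pimentel (2025) is not sharp. Jin, Ren and Zhou (2022) and Ishikawa and He (2023) use $f$-divergences. When the trend factor is unrestricted, our formula is a version with covariates of the known dual of $\chi^2$-robust optimization (Duchi and Namkoong, 2021), and we claim no novelty for that case. Dorn and Guo (2023) give sharp bounds under the worst-case odds model of Tan (2006), to which Zhang, Xu and Tan (2025) add a pointwise restriction on the outcome regression. None of these sharp results restricts the share of outcome variance that $U$ explains.

Two ideas are borrowed. Choosing a confounder resembles choosing a signal in Bayesian persuasion. There, censorship is known to be optimal for S-shaped payoffs (Kolotilin, Mylovanov and Zapechelnyuk, 2022), and optimality is certified by a convex majorant (Dworczak and Martini, 2019). We use this technique, with self-contained proofs. The use of weak duality to protect inference from misspecification follows Dorn, Guo and Kallus (2021) and Ji, Lei and Spector (2023).

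\paragraph{Notation.}
$D\in\{0,1\}$ is the treatment group, $X$ is a vector of covariates, and $Y:=Y_2-Y_1$ is the outcome change, written $\Delta Y$ by WSCC. We write $P_d$ and $E_d$ for the law and the expectation given $D=d$. Also $p:=P(D=1)$, $y_+:=\max(y,0)$ and $0\cdot\infty:=0$.

\section{Background and running example}\label{sec:example}

Suppose there are no covariates and the outcome change of control units is uniform on $[-1,1]$. Then $S_0^2=1/3$. If $C_{0\Delta Y}^2\le r$ and $C_{0D}^2\le c$, the product bound on the bias is $\sqrt{rc/3}$.

Under parallel trends given $U$, the counterfactual trend of the treated is a weighted average of control trends. It lies in $[-1,1]$, so the bias is at most $1$. The product bound exceeds $1$ once $rc>3$, and it stops being attainable much earlier. At $r=1$ it requires weights proportional to $1+\sqrt{3c}\,Y$, which are negative for some units when $c>1/3$.

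A natural repair is to compute the sharp bound under the selection restriction alone and report the smaller of the two bounds. Even this is not sharp, because the worst weights may require $U$ to reveal more about $Y$ than $r$ allows. Section~\ref{sec:app} solves the example in closed form.

\section{Sharp omitted variable bias in difference-in-differences designs}

\subsection{Problem setup}

Let $g_{0s}:=E_0[Y\mid X]$, $\eps:=Y-g_{0s}$ and $\sigma^2:=E_0[\eps^2]$. The following conditions concern only the observed distribution and are maintained throughout. Apart from excluding the trivial case $\sigma=0$, they are implied by those of WSCC.

\begin{assumption}
$0<p<1$, $E[Y^2]<\infty$ and $\sigma>0$. The law of $X$ under $P_1$ has a density $a(X)$ with respect to its law under $P_0$, and $\nu^2:=E_0[a^2]<\infty$.
\end{assumption}

A \emph{confounder} is a random vector $U$, jointly distributed with the data, such that the law of $(X,U)$ under $P_1$ has a square-integrable density $\alpha$ with respect to its law under $P_0$. This is the weak overlap condition of WSCC, in whose notation $\alpha=O_{XU}/O$ and $a=O_X/O$. With $g_0:=E_0[Y\mid X,U]$, the long and short estimands are
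\[
\theta:=E_1[Y-g_0],\qquad \theta_s:=E_1[Y-g_{0s}].
\]
Under consistency, no anticipation and parallel trends given $(X,U)$, $\theta$ is the ATT. Put $m:=g_0-g_{0s}$ and
\[
b_U:=\theta_s-\theta,\qquad v_U:=E_0[m^2]=\sigma^2C_{0\Delta Y}^2,\qquad w_U:=E_0[(\alpha-a)^2]=\nu^2C_{0D}^2 .
\]
Since $S_0=\sigma\nu$, equation (\ref{eq:wscc}) reads $b_U=\rho_0\sqrt{v_Uw_U}$, where we set $\rho_0=0$ if $v_Uw_U=0$. The analyst assumes
\begin{equation}\label{eq:caps}
|\rho_0|\le\bar\rho,\qquad C_{0\Delta Y}^2\le r,\qquad C_{0D}^2\le c,
\end{equation}
with $\bar\rho,r\in[0,1]$ and $c\ge0$. The caps may be chosen directly or by benchmarking. We write $v:=r\sigma^2$ and $w:=c\nu^2$, so the product bound is $\bar\rho\sqrt{vw}$. Our goal is to compute
\[
B^\pm(v,w):=\sup\{\pm b_U:\ v_U\le v,\ w_U\le w\}.
\]
Replacing $Y$ by $-Y$ exchanges $B^+$ and $B^-$, so we mostly discuss $B^+$.

\subsection{The sharp bias formula}

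Call $(\beta,T,L)$ a \emph{dual triple} if $\beta\in[0,1]$, $T(X)\in(-\infty,\infty]$ and $L(X)\in\mathbb R$ satisfy $E_1|T|+E_0[(Y-T)_+^2]+E_0[L^2]<\infty$. Its loss is
\[
H:=\max\{(Y-T)_+^2,\ \beta^2(Y-L)^2\}.
\]
Note that $E_0[H]\ge\beta^2\sigma^2$.

\begin{Theorem}[Sharp OVB for the ATT]\label{thm:main}
Let $v\in[0,\sigma^2]$ and $w\ge0$.
\begin{enumerate}[label=(\roman*)]
\item The supremum $B^+(v,w)$ is attained, and
\begin{equation}\label{eq:dual}
B^+(v,w)=\inf_{(\beta,T,L)}\Big\{E_1[T-g_{0s}]+\sqrt{\nu^2+w}\,\sqrt{E_0[H]-\beta^2(\sigma^2-v)}\Big\},
\end{equation}
where the infimum is over dual triples.
\item A confounder with $(b_U,v_U,w_U)=(b,v,w)$ exists if and only if $-B^-(v,w)\le b\le B^+(v,w)$.
\item Under (\ref{eq:caps}), the identified set for the ATT is
\[
\Big[\theta_s-\min\{\bar\rho\sqrt{vw},\,B^+(v,w)\},\ \ \theta_s+\min\{\bar\rho\sqrt{vw},\,B^-(v,w)\}\Big].
\]
Each point of this interval is the ATT in a model that reproduces the observed distribution and satisfies (\ref{eq:caps}), consistency, no anticipation and parallel trends given $(X,U)$.
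\end{enumerate}
\end{Theorem}

Part (ii) describes the joint range of the factors in (\ref{eq:wscc}). The trend and selection factors vary freely. Given positive values of both, $\rho_0$ ranges exactly over $[-B^-/\sqrt{vw},\,B^+/\sqrt{vw}]$.

Formula (\ref{eq:dual}) contains both earlier bounds. Taking $\beta=1$ and $T=L=g_{0s}-a/k$, and minimizing over $k>0$, gives $\sqrt{vw}$. Taking $\beta=0$ gives the selection-only bound $B^+(\sigma^2,w)$. The intermediate values of $\beta$ are what make the formula sharp.

\subsection{Making sense of the least favorable confounder}

Fix $k>0$ and $\beta\in[0,1]$. We build a confounder from a cutoff $q(X)$ and a \emph{pool} $A$ of control units, with $\{\eps<q\}\subset A\subset\{\eps\le q\}$. Ties are broken by independent randomization, and if $\beta=0$ we take $A=\{\eps\le q\}$. Let $\ell(X):=E_0[\eps\mid X,A]$ be the mean of the pool, with $\ell:=q$ if $P_0(A\mid X)=0$. Where $a>0$, we choose the cutoff so that
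\begin{equation}\label{eq:cutoff}
a/k=-\beta\ell+(1-\beta)\,E_0[(\eps-q)_+\mid X],
\end{equation}
and set $t:=\beta\ell+(1-\beta)q$. Where $a=0$, all units are pooled, $\ell:=0$ and $q=t:=\infty$.

\begin{Lemma}\label{lem:censor}
Equation (\ref{eq:cutoff}) has a solution, and there is a confounder for which, among controls,
\begin{equation}\label{eq:censor}
m=\ell\,\one_A+\eps\,\one_{A^c},\qquad \alpha=k(\eps-t)\one_{A^c}.
\end{equation}
\end{Lemma}

We call it the \emph{$(k,\beta)$-censoring confounder}. Its weight is zero on the pool, jumps by $k\beta(q-\ell)$ at the cutoff, and then grows linearly. A selection-only analysis produces no such jump.

\begin{Theorem}[Least favorable confounders]\label{thm:lf}
Every censoring confounder satisfies $b_U=B^+(v_U,w_U)$. Moreover, for each $v\in(0,\sigma^2]$ and $w>0$, at least one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $B^+(v,w)=\sqrt{vw}$.
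\item $B^+(v,w)=E_1[\bar\eps(X)]$, where $\bar\eps(X)$ is the essential supremum of $\eps$ given $X$ under $P_0$.
\item For some $k>0$ and $\beta\in[0,1)$, the $(k,\beta)$-censoring confounder has $b_U=B^+(v,w)$, $w_U=w$ and $v_U\le v$. If $\beta>0$, then $v_U=v$, and all confounders attaining $B^+(v,w)$ have the same law of $(X,\eps,\alpha,m)$ under $P_0$.
\end{enumerate}
\end{Theorem}

Case (b) is a support bound in the style of Manski (1990). To locate case (a), let $V(\kappa)$ be the value of $v_U$ for the $(\kappa,1)$-censoring confounder. It is the variance of $\eps$ that remains after the lower tail is pooled until the pool has mean $-a(X)/\kappa$.

\begin{Corollary}[When the product bound is sharp]\label{cor:cs}
For $v\in(0,\sigma^2]$ and $w>0$,
\[
B^+(v,w)=\sqrt{vw}\iff v\le V\big(\sqrt{w/v}\big).
\]
The function $V$ is nonincreasing, and $V(\kappa)=\sigma^2$ if and only if $\eps\ge-a/\kappa$ holds $P_0$-almost surely. For every observed distribution and every $v>0$, $B^+(v,w)/\sqrt{vw}\to0$ as $w\to\infty$.
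\end{Corollary}

\begin{remark}
Pooled units have probability zero of treatment, which overlap for the ATT permits. Excluding this does not change the supremum. For $s\in(0,1)$, the weight $(1-s)\alpha+sa$ is positive wherever $a$ is, does not increase $w_U$, and gives bias $(1-s)b_U$.
\end{remark}

\subsection{On simpler bounds and other parameterizations}

We now return to the repair suggested in Section~\ref{sec:example}.

\begin{Theorem}[The gain from the joint restriction]\label{thm:const}
For all $v\in[0,\sigma^2]$ and $w\ge0$,
\[
B^+(v,w)\le\min\{\sqrt{vw},\,B^+(\sigma^2,w)\}\le\frac{7+3\sqrt3}{11}\,B^+(v,w).
\]
The constant $(7+3\sqrt3)/11\approx1.109$ is the smallest that is valid for all observed distributions.
\end{Theorem}

Thus the product bound alone can be arbitrarily conservative, while the minimum of the two simple bounds can exceed the sharp bound by almost $11\%$, and never by more.

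Our results also apply to the other parameterizations discussed by WSCC. In each, the selection parameter is an identified multiple of $w_U$. A cap on the selection parameter of Huang and Pimentel (2025) therefore gives the sharp bounds $B^\pm(\sigma^2,w)$. Chernozhukov et al.\ (2022) also cap the pooled partial $R^2$ of the outcome, say at $r$. This forces
\[
v_U\le v:=\min\{\sigma^2,\ r\,E[\Var(Y\mid X,D)]/(1-p)\}.
\]
The confounders built in Lemma~\ref{lem:pair} explain no outcome variance among the treated, so they meet the pooled cap whenever $v_U\le v$. With alignment unrestricted, the sharp bounds in that model are again $B^\pm(v,w)$.

\section{Estimation and inference}

\subsection{Inference under direct restrictions on confounding}

Consider the lower endpoint $\theta_-:=\theta_s-B^+(r\sigma^2,c\nu^2)$; the upper endpoint is symmetric. For $\zeta=(k,\beta,T,L)$, with $k>0$ and $(\beta,T,L)$ a dual triple with loss $H_\zeta$, let
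\begin{equation}\label{eq:score}
\theta_-(\zeta):=E_1[Y-T]-\frac k2E_0[H_\zeta]+\frac{k\beta^2(1-r)}2\,\sigma^2-\frac{1+c}{2k}\,\nu^2 .
\end{equation}
Optimizing over $k$ recovers (\ref{eq:dual}), so $\sup_\zeta\theta_-(\zeta)=\theta_-$. For fixed $(k,\beta)$, choosing $(T,L)$ is a convex loss minimization problem.

Split an i.i.d.\ sample of size $n$ into a fixed number of equal folds. Fit $\widehat\zeta_l$ by any method on the data outside fold $l$. Evaluate (\ref{eq:score}) at $\widehat\zeta_l$, replacing $E_1$ and $E_0$ by averages over the treated and control units in fold $l$, and $\sigma^2,\nu^2$ by estimators $\widehat\sigma^2,\widehat\nu^2$. Let $\widehat\theta_-$ be the average of these values over folds, and let $\bar\theta_-\le\theta_-$ be the average of the $\theta_-(\widehat\zeta_l)$.

\begin{Theorem}[Confidence limits for the sharp bound]\label{thm:inf}
Suppose that $\widehat\sigma^2$ and $\widehat\nu^2$ are asymptotically linear, with mean-zero, square-integrable influence functions $\varphi_\sigma$ and $\varphi_\nu$. Suppose there is a nonrandom $\zeta=(k,\beta,T,L)$, not necessarily optimal, such that $E_1[T^2]+E_0[H_\zeta^2]<\infty$ and, for each fold,
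\[
|\widehat k_l-k|+|\widehat\beta_l-\beta|+E_1[(\widehat T_l-T)^2]+E_0[(H_{\widehat\zeta_l}-H_\zeta)^2]\to_p0 .
\]
Then $\sqrt n(\widehat\theta_--\bar\theta_-)=n^{-1/2}\sum_i\varphi_i+o_p(1)$, where
\[
\varphi:=\frac Dp\big(Y-T-E_1[Y-T]\big)-\frac k2\,\frac{1-D}{1-p}\big(H_\zeta-E_0[H_\zeta]\big)+\frac{k\beta^2(1-r)}2\varphi_\sigma-\frac{1+c}{2k}\varphi_\nu .
\]
If $\widehat\Omega\to_pE[\varphi^2]>0$, then $\widehat\theta_--\Phi^{-1}(1-\tau)(\widehat\Omega/n)^{1/2}$ is at most $\theta_-$ with asymptotic probability at least $1-\tau$. The probability tends to $1-\tau$ if $\theta_--\bar\theta_-=o_p(n^{-1/2})$.
\end{Theorem}

The debiased estimators in Lemma~3 of WSCC satisfy the first hypothesis under the conditions stated there. Validity requires neither consistency nor any rate for the new nuisance functions. If $\bar\rho<1$, one may take the larger of our limit and that of WSCC, each at level $\tau/2$.

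In case (a) of Theorem~\ref{thm:lf}, the estimator of WSCC already targets the sharp bound. In case (c), the next result shows that nuisance errors of order $o_p(n^{-1/4})$ suffice for sharp inference.

\begin{Proposition}\label{prop:gap}
Suppose that case (c) of Theorem~\ref{thm:lf} holds with parameters $(k^*,\beta^*)$, and put $Q^*:=g_{0s}+q$ and $L^*:=g_{0s}+\ell$. Let $\zeta$ have $T=\beta L+(1-\beta)Q$ for some function $Q\ge L$. Suppose that $k$, $1/k$, $k^*$, $|Q|$, $|L|$, $|Q^*|$, $|L^*|$, $E_0[Y^2]$ and the conditional density of $Y$ given $X$ under $P_0$ are bounded by $M$. Then, for a constant $C_M$ depending only on $M$,
\[
0\le\theta_--\theta_-(\zeta)\le C_M\big\{(k-k^*)^2+(\beta-\beta^*)^2+E_0[(Q-Q^*)^2]+E_0[(L-L^*)^2]\big\}.
\]
\end{Proposition}

\subsection{Sensitivity statistics for routine reporting}

Let $\theta^*$ be a null value with $\Delta:=\theta_s-\theta^*>0$. The sharp extreme robustness value and the sharp robustness value are
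\begin{align*}
\mathrm{XRV}^\sharp&:=\inf\{x\in[0,1):B^+\big(\sigma^2,\nu^2x/(1-x)\big)\ge\Delta\},\\
\mathrm{RV}^\sharp&:=\inf\{x\in[0,1):B^+\big(\sigma^2x,\nu^2x/(1-x)\big)\ge\Delta\},
\end{align*}
with $\inf\emptyset:=1$. The population values XRV and RV of WSCC use $\sqrt{vw}$ in place of $B^+(v,w)$.

\begin{Corollary}\label{cor:rv}
We have $\mathrm{XRV}^\sharp\ge\mathrm{XRV}$, with equality if and only if $\eps\ge-\sigma^2a/\Delta$ holds $P_0$-almost surely. We have $\mathrm{RV}^\sharp\ge\mathrm{RV}$, with equality if and only if
\[
\sigma^2\,\mathrm{RV}\le V\Big(\frac{\nu}{\sigma\sqrt{1-\mathrm{RV}}}\Big).
\]
If $E_0[\eps^2\one\{a>0\}]>0$, the last condition holds for all sufficiently small $\mathrm{RV}$.
\end{Corollary}

Small robustness values therefore describe confounders that actually exist. In contrast, the extreme robustness value always understates robustness when the conditional law of $Y$ is unbounded below.

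\section{Applying the sharp bounds}\label{sec:app}

\subsection{The running example}

For $r\in(0,1]$, put $u:=1-(1-r)^{1/3}$, $c_1:=1/u-1+u/3$ and $c_2:=4/(3u)-1$. In the uniform example,
\begin{equation}\label{eq:unif}
B^\pm=\begin{cases}
\sqrt{rc/3}, & c\le c_1,\\[2pt]
1-u+u\sqrt{\{u(1+c)-1\}/3}, & c_1\le c\le c_2,\\[2pt]
1-\dfrac{8}{9(1+c)}, & c\ge c_2 .
\end{cases}
\end{equation}
To see this, take $q=1-2u$. Then $\ell=-u$ and $v_U=\{1-(1-u)^3\}/3=r/3$. Off the pool, $\eps-t$ has mean $s:=u+\beta(1-u)$ and variance $u^2/3$. Hence
\[
k=\frac1{us},\qquad 1+w_U=\frac1u\Big(1+\frac{u^2}{3s^2}\Big),\qquad b_U=1-u+\frac{u^2}{3s}.
\]
As $\beta$ falls from $1$ to $0$, $w_U$ rises from $c_1$ to $c_2$. Eliminating $s$ and applying Theorem~\ref{thm:lf} gives the middle line. The first line follows from Corollary~\ref{cor:cs}, since $V$ is nonincreasing. For the last line, take $\beta=0$ and replace $u$ by $4/\{3(1+c)\}\le u$. That confounder meets the trend cap, and by Lemma~\ref{lem:weak} its bias bounds that of every confounder with $w_U\le c$.

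For $1/3\le\Delta<1$, formula (\ref{eq:unif}) gives $\mathrm{XRV}^\sharp=(9\Delta-1)/8$. At $\Delta=0.9$, the product bound suggests that $C_{0D}^2=2.43$ could explain away the estimate, whereas $C_{0D}^2=71/9\approx7.89$ is required. The robustness value is sharp exactly when $(1-u)^{-3}\le1/u+u/3$ at $r=\mathrm{RV}$, that is, up to about $0.69$.

\subsection{Imbalanced covariates}

With covariates, the gain can be large even under weak confounding. Suppose the controls are homoskedastic and $a$ takes only the values $0$ and $\nu^2$, so that $P_0(a>0)=\nu^{-2}$. Since $\alpha=0$ wherever $a=0$, the Cauchy--Schwarz inequality gives $B^+(\sigma^2,w)\le\sigma\sqrt w/\nu$. With the trend unrestricted, the value of $C_{0D}^2$ needed to overturn a conclusion is then at least $\nu^2$ times the value suggested by the product bound. For scale, WSCC estimate $\nu^2\approx7.5$ in their minimum wage application. This design is stylized, and we have not reanalyzed their data.

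\section{Conclusion}

We have found the identified set for the ATT in the sensitivity model of WSCC, the confounders that attain its endpoints, and the exact condition under which the product bound is sharp. The results hold for any estimand of the form $E_1[Y-E_0[Y\mid X,U]]$. This includes a single group-time effect under staggered adoption and the ATT under unconfoundedness. They do not cover aggregates over cohorts that share one confounder, or the average treatment effect. In those problems, one variable $U$ must be least favorable for several outcomes at once.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Bach, P., et al.\ (2025). Sensitivity analysis for treatment effects in difference-in-differences models using Riesz representation. arXiv:2510.09064.
\item Chernozhukov, V., Cinelli, C., Newey, W., Sharma, A. and Syrgkanis, V. (2022). Long story short: Omitted variable bias in causal machine learning. arXiv:2112.13398; forthcoming, \emph{Review of Economics and Statistics}.
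\item Dorn, J. and Guo, K. (2023). Sharp sensitivity analysis for inverse propensity weighting via quantile balancing. \emph{Journal of the American Statistical Association}, 118.
\item Dorn, J., Guo, K. and Kallus, N. (2021). Doubly-valid/doubly-sharp sensitivity analysis for causal inference with unmeasured confounding. arXiv:2112.11449.
\item Duchi, J. and Namkoong, H. (2021). Learning models with uniform performance via distributionally robust optimization. \emph{Annals of Statistics}, 49.
\item Dworczak, P. and Martini, G. (2019). The simple economics of optimal persuasion. \emph{Journal of Political Economy}, 127.
\item Huang, M. and Pimentel, S. (2025). Variance-based sensitivity analysis for weighting estimators results in more informative bounds. \emph{Biometrika}, 112.
\item Ishikawa, K. and He, N. (2023). Kernel conditional moment constraints for confounding robust inference. \emph{AISTATS}.
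\item Ji, W., Lei, L. and Spector, A. (2023). Model-agnostic covariate-assisted inference on partially identified causal effects. arXiv:2310.08115.
\item Jin, Y., Ren, Z. and Zhou, Z. (2022). Sensitivity analysis under the $f$-sensitivity models: A distributional robustness perspective. Preprint.
\item Kolotilin, A., Mylovanov, T. and Zapechelnyuk, A. (2022). Censorship as optimal persuasion. \emph{Theoretical Economics}, 17.
\item Manski, C. (1990). Nonparametric bounds on treatment effects. \emph{American Economic Review}, 80.
\item Tan, Z. (2006). A distributional approach for causal inference using propensity scores. \emph{Journal of the American Statistical Association}, 101.
\item Wang, J., Sant'Anna, P.~H.~C., Chernozhukov, V. and Cinelli, C. (2026). Omitted variable bias in difference-in-differences designs. arXiv:2609.19386.
\item Zhang, Y., Xu, W. and Tan, Z. (2025). Enhanced marginal sensitivity model and bounds. Preprint.
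\item Zhang, Y. and Zhao, Q. (2022). An average-case sensitivity analysis for unmeasured confounding. arXiv:2211.04697.
\end{list}}

\appendix
\numberwithin{equation}{section}

\section{Preliminaries}

In the appendices, $E$ and $P$ refer to the control population, and $B:=B^+$.

\subsection{Admissible pairs}

A pair $(\alpha,m)$ of square-integrable variables, jointly distributed with $(X,\eps)$, is \emph{admissible} if
\[
\alpha\ge0,\qquad E[\alpha\mid X]=a,\qquad E[\eps\mid X,\alpha,m]=m .
\]
Its \emph{triple} is $(E[\alpha\eps],\,E[m^2],\,E[(\alpha-a)^2])$. Admissibility implies
\[
E[\alpha\eps]=E[\alpha m]=E[(\alpha-a)m],\qquad E[\alpha^2]=\nu^2+E[(\alpha-a)^2],\qquad E[(\eps-m)^2]=\sigma^2-E[m^2].
\]
Also, $\alpha=0$ wherever $a=0$. Let $\mathcal K$ be the set of triples of admissible pairs.

\begin{Lemma}\label{lem:pair}
Every confounder gives an admissible pair with triple $(b_U,v_U,w_U)$. Conversely, every admissible pair arises from a confounder, in a model that reproduces the observed distribution and satisfies consistency, no anticipation and parallel trends given $(X,U)$.
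\end{Lemma}

\begin{proof}
For a confounder, integrating out $U$ gives $E[\alpha\mid X]=a$. Since $m=E[\eps\mid X,U]$, the tower property gives the last admissibility condition. Finally, $b_U=E_1[m]=E[\alpha m]$.

Conversely, take $U:=(\alpha,m)$, and let $K(du\mid X)$ be its conditional law given $X$. For controls, draw $U$ given the observed data from its conditional law given $(X,\eps)$. For treated units, draw $U$ from $\alpha K(du\mid X)/a(X)$, independently of the outcomes given $X$. This is well defined because $a>0$ holds $P_1$-almost surely. The law of $(X,U)$ among the treated then has density $\alpha$, and $g_0-g_{0s}=m$.

Set $Y_1(0)=Y_1(1)=Y_1$ and $Y_2(1)=Y_2$ for all units, and $Y_2(0)=Y_2$ for controls. For treated units, draw $Y_2(0)-Y_1$ from the control law of $Y$ given $(X,U)$. The three assumptions hold, and the ATT is $\theta$.
\end{proof}

\begin{Lemma}\label{lem:convex}
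$\mathcal K$ is convex and contains $0$. If $(b,v,w)\in\mathcal K$, $v\le v'\le\sigma^2$ and $w'\ge w$, then $(b,v',w')\in\mathcal K$.
\end{Lemma}

\begin{proof}
The pair $(a,0)$ has triple $0$. Choosing between two pairs by an independent coin preserves admissibility and averages their triples. If $(\alpha,m)$ has triple $(b,v,w)$, then $(\alpha,\eps)$ is admissible with triple $(b,\sigma^2,w)$, and mixing the two reaches $v'$. If $\xi\ge0$ is independent with mean one, then $(\alpha\xi,m)$ is admissible with triple $(b,v,w+\Var(\xi)E[\alpha^2])$. Since $E[\alpha^2]\ge1$, this reaches every $w'$.
\end{proof}

It follows that $B$ is concave and nondecreasing on $[0,\infty)^2$. By the Cauchy--Schwarz inequality, $0\le B(v,w)\le\sqrt{vw}$.

\subsection{Weak duality}

For a dual triple, write $t:=T-g_{0s}$ and $\ell:=L-g_{0s}$. For $\zeta=(k,\beta,T,L)$, put
\[
J_\zeta(v,w):=E[at]+\frac{\nu^2+w}{2k}+\frac k2\big\{E[H]-\beta^2(\sigma^2-v)\big\}.
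\]
The infimum of $J_\zeta(v,w)$ over $k>0$ is the expression in braces in (\ref{eq:dual}).

\begin{Lemma}\label{lem:weak}
Every $(b,v,w)\in\mathcal K$ satisfies $b\le J_\zeta(v,w)$.
\end{Lemma}

\begin{proof}
For fixed $X$, let $f(y):=[(y-t)_+^2-\beta^2(y-\ell)^2]_+$, so that $H=\beta^2(\eps-\ell)^2+f(\eps)$. The function $f$ is nonnegative and vanishes on $(-\infty,t]$. It is convex on $[t,\infty)$ because $\beta\le1$. Hence it is convex on $\mathbb R$. For an admissible pair with triple $(b,v,w)$,
\begin{align}
\alpha m&\le\alpha t+\frac{\alpha^2}{2k}+\frac k2(m-t)_+^2,\label{eq:w1}\\
(m-t)_+^2&\le\beta^2(m-\ell)^2+f(m),\label{eq:w2}\\
E[f(m)]&\le E[f(\eps)].\label{eq:w3}
\end{align}
The last line is Jensen's inequality given $(X,\alpha,m)$. Moreover, $E[\alpha t]=E[at]$ and $E[(m-\ell)^2]=E[(\eps-\ell)^2]-(\sigma^2-v)$. Taking expectations proves the claim.
\end{proof}

Equality holds in (\ref{eq:w1}) if and only if $\alpha=k(m-t)_+$. It holds in (\ref{eq:w2}) if and only if $(m-t)_+\ge\beta|m-\ell|$.

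\section{Deferred proofs}

\begin{proof}[Proof of Lemma~\ref{lem:censor}]
Fix a value of $X$ with $a>0$, and work conditionally on it. Let $\pi(q):=E[(\eps-q)_+]$. Let $\ell^+(q):=E[\eps\mid\eps\le q]$, with $\ell^+(q):=q$ if this event is null. The function $R(q):=-\beta\ell^+(q)+(1-\beta)\pi(q)$ is nonincreasing and right-continuous. It satisfies $R(q)\ge-q$ and tends to $0$ as $q\to\infty$. Hence $q:=\inf\{q':R(q')\le a/k\}$ is finite and measurable in $X$, and $R(q)\le a/k\le R(q-)$.

If $R$ is continuous at $q$, take $A=\{\eps\le q\}$. Otherwise $\beta>0$, $P(\eps<q)>0$, and $\eps$ has an atom at $q$. As the pooled share of this atom rises from $0$ to $1$, the right side of (\ref{eq:cutoff}) moves continuously from $R(q-)$ to $R(q)$. Some share therefore solves (\ref{eq:cutoff}).

We have $\ell\le t\le q$, so $\alpha\ge0$. Since $E[\eps]=0$, we have $-\ell=\pi(q)+P(A^c)(q-\ell)$. Thus
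\[
E[(\eps-t)\one_{A^c}]=\pi(q)+\beta P(A^c)(q-\ell)=(1-\beta)\pi(q)-\beta\ell=a/k .
\]
This proves $E[\alpha\mid X]=a$. From (\ref{eq:cutoff}) and $\pi(q)\ge-q$ we get $t\ge-a/k$. Hence $\alpha\le(k\eps+a)_+$ is square-integrable. The variable $m$ is the conditional expectation of $\eps$ given $(X,\one_A,\eps\one_{A^c})$, and these variables determine $(\alpha,m)$. So the pair is admissible, and Lemma~\ref{lem:pair} applies.
\end{proof}

\begin{Lemma}\label{lem:equal}
Let $(b_*,v_*,w_*)$ be the triple of the $(k,\beta)$-censoring confounder. Set $T=g_{0s}+t$ and $L=g_{0s}+\ell$, or $L=g_{0s}$ if $\beta=0$. Then $(\beta,T,L)$ is a dual triple, and $b_*=J_\zeta(v_*,w_*)$.
\end{Lemma}

\begin{proof}
We have $-a^2/k\le at\le E[\alpha\eps\mid X]$ and $(\eps-t)_+\le(\eps+a/k)_+$. If $\beta>0$, then (\ref{eq:cutoff}) gives $0\le-\ell\le a/(k\beta)$. This proves the integrability conditions.

Where $a>0$,
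\begin{equation}\label{eq:cross}
(y-t)-\beta(y-\ell)=(1-\beta)(y-q).
\end{equation}
So $f(y)=0$ for $y\le q$, and $f(y)=(y-t)^2-\beta^2(y-\ell)^2$ for $y\ge q$. On the pool, $m=\ell\le t$, $\alpha=0$ and $f(m)=f(\eps)=0$. Off the pool, $m=\eps\ge q$ and $\alpha=k(m-t)$. Hence (\ref{eq:w1})--(\ref{eq:w3}) are equalities. Where $a=0$, all their terms vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Attainment.} Take admissible pairs $(\alpha_n,m_n)$ that meet the two caps, with $E[\alpha_n\eps]\to B(v,w)$. The laws of $(X,\eps,\alpha_n,m_n)$ are tight. Pass to a weak limit $(X,\eps,\alpha,m)$, in which the law of $(X,\eps)$ is unchanged and $\alpha\ge0$.

The sequences $\alpha_n$ and $m_n$ are bounded in $L^2$, hence uniformly integrable. So is $\alpha_n\eps$, since $E[|\alpha_n\eps|\one_F]\le\|\alpha_n\|_2\|\eps\one_F\|_2$ for every event $F$. For bounded continuous $h$, the identities
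\[
E[\alpha_nh(X)]=E[ah(X)],\qquad E[(\eps-m_n)h(X,\alpha_n,m_n)]=0
\]
therefore pass to the limit, and $E[\alpha\eps]=B(v,w)$. Second moments are lower semicontinuous, so the limit is admissible and meets both caps.

\emph{The formula.} We must show $B(v,w)=\inf_\zeta J_\zeta(v,w)$. Lemma~\ref{lem:weak} gives ``$\le$'', because $J_\zeta$ is nondecreasing in both arguments. The choice $\beta=1$, $t=\ell=-a/k$ gives $J_\zeta(v,w)=kv/2+w/(2k)$. Hence $\inf_\zeta J_\zeta(v,w)\le\sqrt{vw}$, which settles every case with $B(v,w)=\sqrt{vw}$, including $vw=0$.

Now let $v,w>0$, and let $(\lambda,\mu)$ be a supergradient of $B$ at $(v,w)$. Monotonicity gives $\lambda,\mu\ge0$, and
\begin{equation}\label{eq:super}
b'-\lambda v'-\mu w'\le B(v,w)-\lambda v-\mu w\qquad\text{for all }(b',v',w')\in\mathcal K .
\end{equation}
If $4\lambda\mu\ge1$, the triple $0$ gives $B(v,w)\ge\lambda v+\mu w\ge\sqrt{vw}$, and we are done.

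Otherwise, choose $\lambda'>\lambda$ and $\mu'>\mu$ with $4\lambda'\mu'<1$. Put $k:=1/(2\mu')$ and $\beta:=2\sqrt{\lambda'\mu'}$, so that $k\beta^2/2=\lambda'$. For the $(k,\beta)$-censoring confounder, Lemma~\ref{lem:equal} and (\ref{eq:super}) give
\[
J_\zeta(v,w)=b_*+\lambda'(v-v_*)+\mu'(w-w_*)\le B(v,w)+(\lambda'-\lambda)v+(\mu'-\mu)w .
\]
Letting $(\lambda',\mu')\to(\lambda,\mu)$ proves (i).

\emph{Parts (ii) and (iii).} Necessity in (ii) is the definition of $B^\pm$. By attainment and Lemma~\ref{lem:convex}, both $(B^+,v,w)$ and $(-B^-,v,w)$ lie in $\mathcal K$. So does the segment between them, which proves (ii).

A confounder satisfying (\ref{eq:caps}) has $|b_U|\le\bar\rho\sqrt{vw}$ and $-B^-\le b_U\le B^+$. Conversely, by (ii), each such value $b$ is realized with $v_U=v$ and $w_U=w$. Then $|\rho_0|\le\bar\rho$, and Lemma~\ref{lem:pair} supplies the model.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lf}]
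The first claim follows from Lemmas~\ref{lem:weak} and~\ref{lem:equal}. For the second, take $(\lambda,\mu)$ as in (\ref{eq:super}). If $4\lambda\mu\ge1$, we have seen that (a) holds.

Suppose $\mu=0$. Then $B(v,w)=\sup_{w'}B(v,w')$. Every pair has $E[\alpha\eps]\le E[a\bar\eps]=E_1[\bar\eps]$. For the reverse inequality, let $F_u$ be the event that $\eps$ falls in the top fraction $u$ of its conditional law given $X$, with ties randomized. Take $\alpha=a\one_{F_u}/u$ and $m=E[\eps\mid X,\one_{F_u}]$. As $u\downarrow0$, we have $E[m^2]\le E[\eps^2\one_{F_u}]/(1-u)\to0$. By monotone convergence, $E[\alpha\eps]\uparrow E[a\bar\eps]$. Hence (b) holds.

Finally, suppose $\mu>0$ and $4\lambda\mu<1$. Put $k:=1/(2\mu)$ and $\beta:=2\sqrt{\lambda\mu}<1$, and take $\zeta$ from Lemma~\ref{lem:equal}. Let $(\alpha,m)$ be any pair attaining $B(v,w)$, with triple $(b',v',w')$. Then
\[
b'\ge B(v,w)+\lambda(v'-v)+\mu(w'-w)\ge b_*+\lambda(v'-v_*)+\mu(w'-w_*)=J_\zeta(v',w').
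\]
So (\ref{eq:w1})--(\ref{eq:w3}) are equalities for this pair. In particular, $\alpha=k(m-t)_+$.

Where $a>0$, the function $f$ vanishes on $(-\infty,q]$ and is increasing and strictly convex on $[q,\infty)$. Equality in (\ref{eq:w3}) therefore forces $\eps\le q$ on $\{m\le q\}$ and $\eps=m$ on $\{m>q\}$. Since $m$ is a conditional mean of $\eps$, it also forces $\eps=m$ on $\{m=q\}$.

If $\beta=0$, it follows that $\alpha=k(\eps-q)_+$ is the censoring weight. The censoring confounder's regression error is $E[\eps\mid X,\alpha]=E[m\mid X,\alpha]$. Hence $b_*=b'$, $w_*=w'$ and $v_*\le v'$.

If $\beta>0$, equality in (\ref{eq:w2}) and identity (\ref{eq:cross}) force $m=\ell$ or $m\ge q$. Where $a=0$, the same equality forces $m=0$. Thus $m=\ell$ on $\{\eps<q\}$ and $m=\eps$ on $\{\eps>q\}$. On $\{\eps=q\}$ we have $m\in\{\ell,q\}$, and if $\ell<q$, the condition $E[m\mid X]=0$ determines the split. So $(X,\eps,\alpha,m)$ has the law given by (\ref{eq:censor}).

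By Theorem~\ref{thm:main}(ii), we may take $(v',w')=(v,w)$. This proves (c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cs}]
Let $m_\kappa$ belong to the $(\kappa,1)$-censoring confounder. Then $\ell=-a/\kappa$ and $\alpha=a+\kappa m_\kappa$. We first show that
\begin{equation}\label{eq:V}
V(\kappa)=\max\{E[m^2]:\ E[\eps\mid X,m]=m,\ m\ge-a/\kappa\}.
\end{equation}
The variable $m_\kappa$ is feasible. Let $m$ be any feasible variable. Where $a=0$, it is nonnegative with conditional mean zero, so it vanishes. Where $a>0$, let $h(y):=(\ell+q)y-\ell q$ for $y\le q$, and $h(y):=y^2$ for $y>q$. This function is convex, and $h(y)\ge y^2$ for $y\ge\ell$. Hence
\[
E[m^2\mid X]\le E[h(m)\mid X]\le E[h(\eps)\mid X]=E[m_\kappa^2\mid X].
\]
The equality holds because $h$ is affine on the pool and $h(\ell)=\ell^2$. This proves (\ref{eq:V}). The two stated properties of $V$ follow, since $E[m^2]=\sigma^2$ only if $m=\eps$.

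Now put $\kappa:=\sqrt{w/v}$. The censoring confounder has triple $V(\kappa)\cdot(\kappa,1,\kappa^2)$. If $v\le V(\kappa)$, convexity gives $(\sqrt{vw},v,w)=v\cdot(\kappa,1,\kappa^2)\in\mathcal K$. Conversely, suppose $B(v,w)=\sqrt{vw}$. An attaining pair has equality in the Cauchy--Schwarz inequality, so $E[m^2]=v$ and $\alpha-a=\kappa m$. Then $m\ge-a/\kappa$, and (\ref{eq:V}) gives $v\le V(\kappa)$.

Lastly, take $\beta=0$ and a constant $t$ in (\ref{eq:dual}). This gives $\limsup_{w\to\infty}B(v,w)/\sqrt w\le\|(\eps-t)_+\|_2$, which tends to $0$ as $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
The first inequality is immediate. The minimum equals $B(v,w)$ if $vw=0$ and in cases (a) and (b) of Theorem~\ref{thm:lf}. It also does so in case (c) with $\beta=0$, where $J_\zeta$ does not depend on $v$. It remains to treat case (c) with $\beta\in(0,1)$.

\emph{Step 1: the three bounds.} Where $a>0$, put $e:=(\eps-q)_+$ and $j:=(q-\ell)\one_{A^c}$. Where $a=0$, put $e=j:=0$. Then $m=\ell+j+e$ and $\alpha=k(\beta j+e)$. Define the nonnegative numbers
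\[
I:=E[\Var(j\mid X)],\qquad G:=E[\Cov(j,e\mid X)],\qquad N:=E[\Var(e\mid X)],
\]
and put $x:=\beta I+G$ and $y:=\beta G+N$. Expanding the variances and the covariance gives
\[
B(v,w)=k(x+y),\qquad w=k^2(\beta x+y),\qquad v=I+2G+N\le x/\beta+y .
\]
The inequality uses $\beta+1/\beta\ge2$.

Let $\alpha'$ be the weight of any admissible pair, with $\delta:=\alpha'-a$ and $E[\delta^2]\le w$. Where $a=0$, we have $\delta=0$. Where $a>0$, write $\eps=q+e-(q-\eps)_+$. Since $\delta\ge-a$ and $E[\delta\mid X]=0$,
\[
E[\delta\eps\mid X]\le\Cov(\delta,e\mid X)+a\,P(A\mid X)(q-\ell).
\]
Substituting $a=kE[\beta j+e\mid X]$ shows that the last term equals $k\{\beta\Var(j\mid X)+\Cov(j,e\mid X)\}$. Hence $B(\sigma^2,w)\le\sqrt{wN}+kx$. As $N\le y$, the minimum in the theorem is at most $k\min\{F_1(\beta),F_2(\beta)\}$, where
\[
F_1(\beta):=\sqrt{(x/\beta+y)(\beta x+y)},\qquad F_2(\beta):=x+\sqrt{y(\beta x+y)} .
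\]

\emph{Step 2: the constant.} If $xy=0$, then $F_2=x+y$. Otherwise, rescale so that $y=1$. On $(0,1]$, $F_1$ decreases and $F_2$ increases. Let $\gamma\in(0,1/2)$ solve $4\gamma^2(1+\gamma x)=1$. Then $F_1(\gamma)=F_2(\gamma)=x+1/(2\gamma)$ and $x=(1-4\gamma^2)/(4\gamma^3)$. Therefore
\[
\frac{\min\{F_1(\beta),F_2(\beta)\}}{x+1}\le\frac{1-2\gamma^2}{1-4\gamma^2+4\gamma^3}.
\]
The derivative of the right side has the sign of $\gamma(1-\gamma)(1-2\gamma-2\gamma^2)$. So the maximum is at $\gamma=(\sqrt3-1)/2$, where the value is $(7+3\sqrt3)/11$.

\emph{Step 3: optimality.} Take $\beta=(\sqrt3-1)/2$, $x=(1-4\beta^2)/(4\beta^3)$ and a small $\eta>0$. Among controls, let $X$ be uniform on $\{1,2\}$, with $a(1)=\eta$ and $a(2)=2-\eta$. With equally likely signs, let $\eps=\pm x/\eta$ if $X=1$ and $\eps=\pm1$ if $X=2$.

Consider the $(1,\beta)$-censoring confounder. At $X=1$ it has $q=x/\eta$ and $\ell=-\eta/\beta$, with conditional triple $(x,x/\beta,\beta x)$. At $X=2$ its pool is empty, and its conditional triple is $(1,1,1)$. So at $v=(x/\beta+1)/2$ and $w=(\beta x+1)/2$, we have $B(v,w)=(x+1)/2$ and $\sqrt{vw}=F_1(\beta)/2$, with $y=1$.

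Next, let $s:=\sqrt{\beta x+1-\eta^2}<1.37$. Take $\alpha'=2\eta\one\{\eps>0\}$ at $X=1$ and $\alpha'=2-\eta+s\eps$ at $X=2$. The pair $(\alpha',\eps)$ is admissible and has $E[(\alpha'-a)^2]=w$. Hence $B(\sigma^2,w)\ge(x+s)/2$, which tends to $F_2(\beta)/2$ as $\eta\to0$. The ratio in the theorem therefore tends to $(7+3\sqrt3)/11$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inf}]
Condition on the data outside fold $l$ and on the treatment indicators inside it, and let $n_{1l}$ be the number of treated units in the fold. Their average of $\widehat T_l-T$, minus $E_1[\widehat T_l-T]$, has mean zero and variance at most $E_1[(\widehat T_l-T)^2]/n_{1l}=o_p(1/n)$. It is therefore $o_p(n^{-1/2})$. The same argument applies to the control average of $H_{\widehat\zeta_l}-H_\zeta$.

Thus the centered averages may be evaluated at $\zeta$. They are then $O_p(n^{-1/2})$, as are $\widehat\sigma^2-\sigma^2$ and $\widehat\nu^2-\nu^2$. So $(\widehat k_l,\widehat\beta_l)$ may be replaced by $(k,\beta)$ in their coefficients, and the treated share of each fold by $p$. Averaging over folds gives the expansion. The coverage statements follow from the central limit theorem and $\bar\theta_-\le\theta_-$.
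\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Let $A$, $\alpha$ and $(b_*,v_*,w)$ belong to the $(k^*,\beta^*)$-censoring confounder, and put $T^*:=\beta^*L^*+(1-\beta^*)Q^*$. Then $\theta_--\theta_-(\zeta)=J_\zeta(v,w)-b_*$. Define
\[
\widetilde H:=\beta^2(Y-L)^2\one_A+(Y-T)^2\one_{A^c}.
\]
We have $\sigma^2-v_*=E[(Y-L^*)^2\one_A]$, and $L^*$ is the conditional mean of $Y$ on the pool. Completing squares gives
\[
\frac2k\{J_\zeta(v,w)-b_*\}=E[(\alpha/k-Y+T)^2\one_{A^c}]+\beta^2E[(L-L^*)^2\one_A]+E[H-\widetilde H]+\beta^2(v-v_*).
\]
Off the pool, $\alpha/k-Y+T=(k^*/k-1)(Y-T^*)+T-T^*$. Also,
\[
|T-T^*|\le|L-L^*|+|Q-Q^*|+2M|\beta-\beta^*|.
\]
This bounds the first two terms.

By (\ref{eq:cross}), $H=\widetilde H$ unless $Y$ lies between $Q$ and $Q^*$. That event has conditional probability at most $M|Q-Q^*|$. On it,
\[
|H-\widetilde H|\le(1-\beta)\,|Y-Q|\,|Y-T+\beta(Y-L)|\le4M|Q-Q^*|.
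\]
This bounds the third term. The last term vanishes if $\beta^*>0$ and is at most $M(\beta-\beta^*)^2$ if $\beta^*=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rv}]
At the value reported by WSCC we have $\sqrt{vw}=\Delta$, and at smaller values $B\le\sqrt{vw}<\Delta$. This gives the two inequalities. Since $B$ is concave, it is continuous on $(0,\infty)^2$. So equality holds exactly when $B=\sqrt{vw}$ at the reported value.

Now apply Corollary~\ref{cor:cs}. For XRV, $v=\sigma^2$ and $\sqrt{w/v}=\Delta/\sigma^2$. For RV, $v=\sigma^2\,\mathrm{RV}$ and $\sqrt{w/v}=\nu/(\sigma\sqrt{1-\mathrm{RV}})$.

If $E[\eps^2\one\{a>0\}]>0$, then $V(\kappa)>0$ for every $\kappa$. Indeed, where $a>0$, either the pool has positive probability and $m_\kappa=-a/\kappa\ne0$ on it, or $m_\kappa=\eps$. Since $V$ is nonincreasing, the condition holds whenever $\mathrm{RV}\le\min\{1/2,\,V(\sqrt2\,\nu/\sigma)/\sigma^2\}$.
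\end{proof}

\end{document}
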